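\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\pf{\noindent{\bf Proof. }}
\def\cvd{\hfill$\Box$\medskip}
\def\O{{\cal O}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak g}
\def\fb{\mathfrak b}
\def\ft{\mathfrak t}
\def\fu{\mathfrak u}
\def\fp{\mathfrak p}
\def\fr{\mathfrak r}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\e{\varepsilon}
\def\s{\sigma}
\def\tG{\widetilde G}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title{The complexity and the rank of ordinary and twisted\\ conjugacy classes in arbitrary characteristic}
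\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every automorphism $\s$ of a simple algebraic group $G$, over an algebraically closed field of any characteristic, we compute the complexity and the rank of $G/G^\s$. We extend the dimension formula for spherical twisted conjugacy classes to all characteristics, and we list the outer automorphisms whose fixed point subgroup is spherical. In characteristic 2 they are the involutions and the conjugates of the graph automorphisms of order 3 of $D_4$.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a simple algebraic group of rank $n$ over an algebraically closed field $k$ of characteristic $p\geq 0$, and $B$ is a Borel subgroup. The {\it complexity} $c(X)$ of an irreducible $G$-variety $X$ is the least codimension of a $B$-orbit, and $X$ is {\it spherical} if $c(X)=0$. The {\it rank} $r(X)$ is the rank of the group of weights of the $B$-eigenvectors in $k(X)$. We compute these two numbers for every $G$-conjugacy class $\O$ in $\Aut G$, or equivalently for every homogeneous space $G/G^\s$ with $\s\in\Aut G$. Inner automorphisms give the ordinary conjugacy classes of $G$, and outer automorphisms give the twisted ones.

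The answer involves the element $w=w(\O)$ of the extended Weyl group whose Bruhat cell meets $\O$ in a dense subset. We write $\ell(w)$ for its length and $\rk(1-w)$ for the rank of $1-w$ on the real span of the roots.

The subject began with nilpotent orbits in characteristic zero. Panyushev found the spherical ones in \cite{P1}, and he has recently computed the complexity and the rank of all of them in \cite{P2}. Fowler and R\"ohrle \cite{FR} carried the classification of spherical nilpotent orbits over to good characteristic. The spherical conjugacy classes of $G$ were classified by Cantarini, Carnovale and Costantini over the complex numbers \cite{CCC}, and by Carnovale in good odd characteristic \cite{Car2}. In bad characteristic Costantini treated first the unipotent classes \cite{Cos1} and then the remaining ones \cite{Cos2}. In all these cases the spherical classes are characterized by the {\it dimension formula}
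\begin{equation}\label{formula}
\dim\O=\ell(w)+\rk(1-w)
\end{equation}
(\cite{CCC}, \cite{Car1}, \cite{Cos2}); in bad characteristic this is deduced from the classification.

Less is known about outer automorphisms. The class of an involution is spherical, by Vust \cite{Vust} and Springer \cite{Spr} for $p\neq2$, and by a case by case analysis in \cite{Cos1} for $p=2$. The characterization (\ref{formula}) was proved for twisted classes by Lu in characteristic zero \cite{Lu}, and by Carnovale in good odd characteristic, triality excluded \cite{Car3}. The classification of the spherical twisted classes is proposed in \cite{Car3} as a further project. Connected reductive spherical subgroups are classified in \cite{KR}, but $G^\s$ need not be reductive.

We show that, for all classes and all $p$,
$$
r(\O)=\rk(1-w)+d,\qquad c(\O)=\dim\O-\ell(w)-\rk(1-w)-d,\qquad 0\leq d\leq c(\O).
$$
Hence (\ref{formula}) always characterizes the spherical classes (Theorem \ref{dimension}), and the proof uses no classification of classes. We then determine $w$ and $d$. The resulting closed formulas (Theorem \ref{main}) depend neither on $p$ nor on the Jordan decomposition. In the classical groups they involve $\dim\O$ and the codimension of the largest eigenspace. In the exceptional groups
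$$
c(\O)=\max\{0,\ \dim\O-\dim B\},
$$
except for the inner classes of dimension $42$, $66$, $114$ in $E_6$, $E_7$, $E_8$ respectively, which have complexity 2. For unipotent classes of $G$ in characteristic zero these values are those of the nilpotent orbits, and so are due to \cite{P2}; the spherical inner classes are covered by the papers quoted above. We know of no earlier formulas for the non-spherical classes in positive characteristic, or for the non-spherical twisted classes in any characteristic.

Finally we list the spherical outer automorphisms for every $p$ (Theorem \ref{outer}). For $p=2$ the list gives a converse to the theorem on involutions of \cite{Cos1}: apart from the triality automorphisms with fixed point subgroup $G_2$, an outer automorphism has a spherical fixed point subgroup {\it only if} it is an involution.

The starting point of the proof is a tangent space argument which Lu applied to spherical classes by means of the Killing form (\cite{Lu}, Lemma 2.2). We carry it out in $\g^*$, where it works for every class and every $p$. It leads to an explicit form of the local structure theorem of Brion, Luna and Vust \cite{BLV}. We rely on results of Chan, Lu and To \cite{CLT} on $w(\O)$. This element was computed for the inner classes of the classical groups in \cite{Chan}. It also encodes the opposition diagram of an automorphism of the building of $G$, which has been studied in detail by Parkinson and Van Maldeghem (see \cite{PvM1}, \cite{PvM2}). We do not use these last results.

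Section \ref{prel} fixes the notation. Section \ref{generic} describes the generic $B$-orbits in a class. Section \ref{classification} contains the computation for each type, and Section \ref{outersection} deals with the spherical outer automorphisms.

\section{Preliminaries}\label{prel}

Let $T\leq B$ be a maximal torus, $U$ the unipotent radical of $B$, and $U^-$ that of the opposite Borel subgroup. The Lie algebras of $G$, $B$, $T$, $U$, $U^-$ are $\g$, $\fb$, $\ft$, $\fu$, $\fu^-$. We write $\Phi$, $\Phi^+$, $\Delta=\{\a_1,\dots,\a_n\}$ for the roots, the positive roots and the simple roots, $\omega_i$ for the fundamental weights, $W$ for the Weyl group, $Q=\Z\Phi$ and $E=\R\Phi$. The nodes $\Pi=\{1,\dots,n\}$ of the Dynkin diagram are numbered as in \cite{Bou}, and $\e_1,\e_2,\dots$ is the standard basis used there. For $J\subseteq\Pi$, the symbols $\Delta_J$, $\Phi_J$, $W_J$ have their usual meaning, $w_J$ is the longest element of $W_J$, and $P_J$, $L_J$ are the standard parabolic and Levi subgroups.

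We take root elements $x_\a(t)$, root subgroups $X_\a$ and root vectors $e_\a$ as in \cite{St1}. The adjoint and coadjoint actions are denoted by juxtaposition. Let $f_\a\in\g^*$ be the vector of weight $\a$ with $f_\a(e_{-\a})=1$. If $\gamma\neq\pm\b$ are roots and $\gamma-\b\notin\Phi$, then
\begin{equation}\label{string}
x_\b(t)e_\gamma=\sum_{i\geq0,\ \gamma+i\b\in\Phi}\pm t^i e_{\gamma+i\b}.
\end{equation}
Each $u\in U$ is written as $u=\prod_{\b>0}x_\b(u_\b)$, in a fixed order compatible with the height $\hgt$.

Let $\tG$ be a linear algebraic group with identity component $G$. By a {\it class} we mean a $G$-conjugacy class in $\tG$. The group $N_{\tG}(T)/T$ acts on $E$ and indexes the double cosets $BwB$ in $\tG$. We have $\dim BwB=\dim B+\ell(w)$, where $\ell(w)$ is the number of positive roots which $w$ makes negative. For a class $\O$, the cell of $w=w(\O)$ meets $\O$ in an open subset, and $\O\subseteq\overline{BwB}$.

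The natural map from $\tG$ to the automorphism group of the adjoint group has finite kernel. It preserves $\dim\O$, $c(\O)$, $r(\O)$ and the action of $w(\O)$ on $E$. Moreover $G/G^\s$ has the same complexity and rank as the class of $\s$. We may therefore choose $\tG$ and the isogeny type of $G$ as convenient.

We shall use the following facts, valid for all $p$.
\begin{itemize}
\item[(F1)] A closed subgroup of $U$ normalized by $T$ is the product, in any order, of the root subgroups it contains (\cite{Hum}, \S28.1).
\item[(F2)] $w(\O)$ is the only element of maximal length among its $W$-conjugates (\cite{CLT}, Corollary 2.15).
\item[(F3)] The conjugacy classes of $G$ have even dimension (\cite{Spa}, II.10.15).
\end{itemize}

\section{The generic $B$-orbits}\label{generic}

In this section $\O$ is any class, $w=w(\O)$, and $\dot w$ is a representative of $w$. We put
$$
R=\O\cap\dot wB,\qquad J=\{j\in\Pi\mid w\a_j=\a_j\}.
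$$
Since $BwB=U\dot wB$, the set $R$ is not empty. We always write $x\in R$ as $x=au$, with $a\in\dot wT$ and $u\in U$, and we put
$$
D_x:\g\to\g,\qquad D_x(\xi)=u\xi-a^{-1}\xi=a^{-1}(x-1)\xi.
$$
Up to sign, $D_x$ is the differential at 1 of the map $g\mapsto a^{-1}(gxg^{-1})u^{-1}$.

\subsection{The slice}

\begin{lemma}\label{dual}
Let $x=au\in R$, and let $\a$ be a positive root with $w\a>0$. Then $w\a=\a$, and both $a$ and $u$ fix $f_\a$.
\end{lemma}
\pf As $\O\cap BwB$ is open in $\O$, the image of $D_x$ lies in the tangent space at 1 of $a^{-1}(BwB)u^{-1}=(a^{-1}Ba)B$. This variety is smooth of dimension $\dim B+\ell(w)=\dim(a^{-1}\fb+\fb)$, so the tangent space is $a^{-1}\fb+\fb$. By hypothesis $f_\a$ vanishes on it. Hence $f_\a\circ D_x=0$, that is, $u^{-1}f_\a=af_\a$. The right hand side has weight $w\a$, while the left hand side is $f_\a$ plus terms of higher weight. The assertions follow.\cvd

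Let $P=P_J$ and $L=L_J$, let $L'$ be the derived subgroup of $L$, $U_J=U\cap L$, and $U_P$ the unipotent radical of $P$. We define
$$
\Sigma=\{\b\in\Phi^+\mid u_\b\neq0\text{ for some }au\in R\},\qquad
\Theta=\{\b\in\Phi^+\setminus\Phi_J\mid \a+\b\notin\Phi\text{ for all }\a\in\Phi_J\},
$$
$$
\Lambda=(1-w)E+\R\Sigma,\qquad S=\{t\in T\mid \dot wt\dot w^{-1}=t,\ \b(t)=1\text{ for all }\b\in\Sigma\}.
$$
The roots in $\Theta$ are orthogonal to $\Delta_J$. Part (a) of the next theorem is known (\cite{CLT}, \cite{Lu}). That $a$ centralizes $L'$ and $u\in U_P$ is shown in \cite{Car3}, \S3 in good odd characteristic. What we need in addition is that $u$ centralizes $L'$.

\begin{theorem}\label{slice}
\begin{itemize}
\item[(a)] On $E$ we have $w=-\d w_J$, where $\d$ is a symmetry of the Dynkin diagram which agrees with $-w_J$ on $\Delta_J$.
\item[(b)] The map $U_P\times R\to\O\cap BwB$, $(v,x)\mapsto vxv^{-1}$, is an isomorphism.
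\item[(c)] $\Sigma\subseteq\Theta$, and for each $au\in R$ both $a$ and $u$ centralize $L'$.
\item[(d)] The centralizer in $B$ of a general $x\in R$ is $SU_J$, and
$$
r(\O)=\dim\Lambda=n-\dim S,\qquad c(\O)=\dim R-r(\O)=\dim\O-\ell(w)-r(\O).
$$
\end{itemize}
\end{theorem}
\pf (a) Suppose $\a>0$ and $w\a>0$. If $\a$ is a sum of two positive roots, then $w$ keeps one of them positive. By Lemma \ref{dual} it fixes this root and $\a$, and so it fixes both summands. By induction on the height, $\a\in\Phi_J$. Thus $w$ fixes $\Phi_J$ pointwise and exchanges $\Phi^+\setminus\Phi_J$ with its negative. It follows that $\d=-ww_J$ preserves $\Phi^+$.

(b) By (a), multiplication $U_P\times\dot wB\to BwB$ is an isomorphism. Hence so is $(v,y)\mapsto vyv^{-1}$, and we restrict it to $\O$. In particular $R$ is smooth and irreducible, of dimension $\dim\O-\ell(w)$.

(c) For $\a\in\Phi_J^+$, the element $a$ normalizes $X_{\pm\a}$ and fixes $f_\a$, so it centralizes $X_{\pm\a}$. Hence $a$ centralizes $L'$. Write $u=u'u''$ with $u'\in U_J$, $u''\in U_P$, and let $l\in L'$. If $lu'l^{-1}$ lies in the Bruhat cell of $L$ indexed by $y\in W_J$, then $lxl^{-1}\in BwyB$. Since $\ell(wy)=\ell(w)+\ell(y)$ and $\O\subseteq\overline{BwB}$, we get $y=1$. So the unipotent element $u'$ lies in every Borel subgroup of $L$, and $u'=1$.

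Consequently $lxl^{-1}=a(lul^{-1})\in R$ for all $l\in L'$. Applying Lemma \ref{dual} with $l=1$ and with a representative of $w_J$, we see that $u$ fixes $f_\a$ for every $\a\in\Phi_J$. The common stabilizer of these vectors in $U_P$ is normalized by $T$. By (F1), it contains $X_\b$ whenever $u_\b\neq0$. Suppose that $\a+\b\in\Phi$ for such a $\b$ and some $\a\in\Phi_J$, and let $q\geq1$ be maximal with $\a+q\b\in\Phi$. By (\ref{string}),
$$
f_\a\big(x_\b(1)e_{-\a-q\b}\big)=\pm1,\qquad\text{whereas}\qquad f_\a(e_{-\a-q\b})=0.
$$
This is a contradiction. Hence $\b\in\Theta$, and $X_\b$ commutes with all $X_\a$, $\a\in\Phi_J$.

(d) We have $B=U_P\rtimes TU_J$. The group $T$ stabilizes $R$, and $U_J$ acts trivially on $R$. By (b), $C_B(x)=C_T(x)U_J$ for $x\in R$, and $k(\O)^U=k(R)$. Write $x=\dot wtu$. The field $k(R)$ is generated by the functions $\chi(t)$, where $\chi$ is a character of $T$, and by the $u_\b$ with $\b\in\Sigma$. Up to sign, these have $T$-weights $(1-w)\chi$ and $\b$. So $r(\O)=\dim\Lambda$, and $C_T(x)=S$ as soon as $u_\b\neq0$ for all $\b\in\Sigma$. The formula for $c(\O)$ follows.\cvd

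The symmetry $\d$ depends only on the component of $\tG$ which contains $\O$. We put
$$
d=d(\O)=r(\O)-\rk(1-w)\geq0.
$$
By (c), $\Lambda$ is orthogonal to $\Delta_J$. On $\Delta_J^\perp$, which has the basis $\{\omega_i\mid i\notin J\}$, the element $w$ acts as $-\d$. Hence $d$ is the dimension of the orthogonal projection of $\R\Sigma$ on the fixed space of $-\d$ in $\Delta_J^\perp$. In particular
\begin{equation}\label{odd}
\text{if $\d$ has odd order, then $d=0$ and $\Lambda=\Delta_J^\perp$.}
\end{equation}

Next we extract some equations satisfied by the points of $R$. Let $\fr_x\subseteq\fb$ be the tangent space at 1 of $a^{-1}Ru^{-1}$. Let $\fp$, $\fu_P$ be the Lie algebras of $P$, $U_P$, and let $\pi$ be the projection of $\g$ on the opposite nilradical $\fu_P^-$ along $\fp$. By Theorem \ref{slice} (b),
\begin{equation}\label{tangent}
D_x\text{ is injective on }\fu_P,\qquad D_x(\g)\subseteq D_x(\fu_P)\oplus\fr_x.
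\end{equation}
For $\gamma\in\Phi^+\setminus\Phi_J$ and any $a\in\dot wT$, $u\in U$, we put
$$
Y_\gamma(a,u)=(1-\pi)(ue_{-\gamma})+ua\,\pi(ue_{-\gamma})-a^{-1}e_{-\gamma}.
$$

\begin{lemma}\label{equations}
Let $x=au\in R$ and $\gamma\in\Phi^+\setminus\Phi_J$.
\begin{itemize}
\item[(a)] If $\g_\chi$ is a weight space of non-zero weight for a subtorus of $S$, then the rank of $x-1$ on $\g_\chi$ is $\dim(\g_\chi\cap\fu_P)$.
\item[(b)] $Y_\gamma(a,u)\in\fr_x$.
\item[(c)] Suppose $\gamma'\in\Phi^+$, $\b=\gamma+\gamma'\in\Phi$ and $\b+\gamma\notin\Phi$. Then the coefficient of $e_{\gamma'}$ in $Y_\gamma(a,u)$ is $\pm u_\b$ plus a function of $a$ and of the $u_\kappa$ with $\hgt\kappa<\hgt\b$.
\end{itemize}
\end{lemma}
\pf (a) The group $S$ centralizes $a$, $u$ and $R$. So it commutes with $D_x$ and acts trivially on $\fr_x$, and (\ref{tangent}) gives $D_x(\g_\chi)=D_x(\g_\chi\cap\fu_P)$.

(b) Since $a$ exchanges $\fu_P$ and $\fu_P^-$, we have $D_x(\fu_P)\cap\fp=0$. Hence $D_x(\g)\cap\fp\subseteq\fr_x$ by (\ref{tangent}). Now $Y_\gamma(a,u)$ lies in $\fp$, and it is the image under $D_x$ of $e_{-\gamma}+a\,\pi(ue_{-\gamma})$.

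(c) The coefficient of $e_{\gamma'}$ in $ue_{-\gamma}$ is a polynomial of weight $\b$ in the $u_\kappa$, and its linear term is $\pm u_\b$ by (\ref{string}). The vector $a\,\pi(ue_{-\gamma})$ lies in $\fu$ and involves only roots $\kappa$ of height less than $\hgt\gamma$. The $e_{\gamma'}$-coefficient of its image under $u$ involves in addition only roots of height less than $\hgt\gamma'$.\cvd

\subsection{Bounds for the complexity}

Let $\Phi_0=\Phi\cap\Lambda$ and $I=\{i\in\Pi\mid\a_i\in\Lambda\}$. A node of $I$ is neither in $J$ nor adjacent to $J$. Since $\Sigma\subseteq\Phi_0$, we have
\begin{equation}\label{inside}
\fr_x\subseteq\ft\oplus\bigoplus_{\kappa\in\Phi_0\cap\Phi^+}ke_\kappa.
\end{equation}

\begin{proposition}\label{upper}
\begin{itemize}
\item[(a)] $c(\O)\leq|\Sigma|$.
\item[(b)] If $G$ is not of type $G_2$, then $c(\O)\leq|\Phi_I^+|$.
\item[(c)] Suppose that $G$ is adjoint and not of type $G_2$, that $\d$ has odd order, and that every node outside $J$ is adjacent to $J$. Then $\O$ is the only class with $w(\O)=w$.
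\end{itemize}
\end{proposition}
\pf (a) Take a faithful $\tG$-module and decompose it into weight spaces $M_\chi$ for $S^\circ$. These are stable under $T$, $a$ and $u$, for every $x=au\in R$. The scalar $\det(a|M_\chi)=\det(x|M_\chi)$ is a product of eigenvalues of $x$. It therefore takes finitely many values on $R$, and so it is constant. Thus the elements $a$ lie in one coset of the group
$$
T_1=\{t\in T\mid\det(t|M_\chi)=1\text{ for all }\chi\}.
$$
As $T_1\cap S^\circ$ is finite, $\dim T_1\leq n-\dim S=r(\O)$. Hence $\dim R\leq r(\O)+|\Sigma|$.

(b) We claim that each positive $\b\in\Phi_0\setminus\Phi_I$ is a sum $\gamma+\gamma'$ of positive roots which are not in $\Phi_0$. Such a $\b$ is not simple, so $\b=\b'+\a$ with $\b'\in\Phi^+$ and $\a\in\Delta$. If $\a\notin\Phi_0$ we are done. Otherwise $\b'\in\Phi_0\setminus\Phi_I$, and by induction $\b'=\gamma+\gamma'$ with $\gamma,\gamma'\notin\Phi_0$. By the Jacobi identity in the corresponding complex Lie algebra, $\gamma+\a$ or $\gamma'+\a$ is a root. This proves the claim.

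The roots $\gamma$, $\gamma'$ span a system of type $A_2$ or $B_2$, so after exchanging them if necessary we have $\b+\gamma\notin\Phi$. If $\b\in\Theta$, then also $\gamma\notin\Phi_J$. By (\ref{inside}) and Lemma \ref{equations} (b), the coefficient of $e_{\gamma'}$ in $Y_\gamma(a,u)$ is zero. By Lemma \ref{equations} (c), $u_\b$ is then determined by $a$ and the coordinates of smaller height, through a formula which depends only on $w$ and $\Phi_0$. Since $u_\b=0$ for $\b\notin\Theta\cap\Phi_0$, the point $x$ is determined by $a$ and the $u_\b$ with $\b\in\Phi_I^+$. So $\dim R\leq r(\O)+|\Phi_I^+|$.

(c) By (\ref{odd}), $\Phi_0$ depends only on $w$, and $I=\emptyset$. The elements of $\dot wT$ which centralize $L'$ form a coset of the torus $\bigcap_{j\in J}\ker\a_j$. This torus has dimension $\rk(1-w)$, so the coset is a single $T$-orbit. Hence two classes with the same $w$ contain elements $au$ and $au'$ with the same $a$, and $u=u'$ by the proof of (b).\cvd

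As a first application we obtain a uniform proof of the theorem of \cite{Vust}, \cite{Spr}, \cite{Cos1}.

\begin{corollary}\label{involution}
The class of an involution in $\Aut G$ is spherical.
\end{corollary}
\pf If $(au)^2=1$, then $a^{-2}=(a^{-1}ua)u$ lies in $N_G(T)\cap U^-U=\{1\}$. So $u=1$ and $\Sigma=\emptyset$, and Proposition \ref{upper} (a) applies.\cvd

\begin{proposition}\label{lower}
$d(\O)\leq c(\O)$.
\end{proposition}
\pf By (\ref{odd}) we may assume that $\d$ has order 2, so that $G$ has type $A$, $D$ or $E_6$. We take $G$ simply connected. Let $\Omega=\{i\notin J\mid i<\d(i)\}$, and $\chi_i=\omega_i-\omega_{\d(i)}$ for $i\in\Omega$. These characters form a basis of the fixed space of $w$ in $\Delta_J^\perp$. So $d$ is the rank of the integer matrix
$$
A=\big(\langle\chi_i,\b^\vee\rangle\big)_{i\in\Omega,\ \b\in\Sigma}.
$$
The morphism $\dot wtu\mapsto(\chi_i(t))_{i\in\Omega}$ on $R$ is constant on $T$-orbits, so its image has dimension at most $c(\O)$. Choose $x=au\in R$ lying over a smooth point of the closure of the image, and with $u_\b\neq0$ for all $\b\in\Sigma$. Let $h_i\in\g^*$ be the differential of $\chi_i$, extended by zero on the root spaces. The vectors $(z_i)\in k^\Omega$ for which $h=\sum z_ih_i$ vanishes on $\fr_x$ form a subspace of codimension at most $c(\O)$.

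Such an $h$ also vanishes on $D_x(\fu_P)\subseteq\fu+\fu^-$. By (\ref{tangent}), $h\circ D_x=0$, that is, $u^{-1}h=ah=h$. The stabilizer of $h$ in $U$ is normalized by $T$, so by (F1) it contains $X_\b$ for all $\b\in\Sigma$. Evaluating $h$ on $x_\b(1)e_{-\b}$ gives $\sum z_i\langle\chi_i,\b^\vee\rangle=0$ in $k$. Thus the rank of $A$ over $k$ is at most $c(\O)$.

It remains to compare the ranks of $A$ over $k$ and over $\R$. If $\b=\sum m_j\a_j$, then $\langle\chi_i,\b^\vee\rangle=m_i-m_{\d(i)}$. Up to sign, each column of $A$ is a vector of zeros and ones in which the ones are consecutive:
\begin{itemize}
\item in type $A_n$, applying $\d$ if necessary, $\b=\a_s+\dots+\a_t$ with $s+t\leq n+1$, and the ones occur for $s\leq i\leq\min(t,n-t)$;
\item in type $D_n$ there is at most one row, and its entries are $0$, $\pm1$;
\item in type $E_6$, the pair $(m_1-m_6,m_3-m_5)$ is $(0,0)$, $\pm(1,0)$, $\pm(0,1)$ or $\pm(1,1)$.
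\end{itemize}
Such a matrix is totally unimodular, so its rank is the same over every field.\cvd

Putting together Theorem \ref{slice} and Proposition \ref{lower}, we obtain

\begin{theorem}\label{dimension}
For every class $\O$, in every characteristic,
$$
\dim\O-\ell(w)-\rk(1-w)=c(\O)+d(\O),\qquad 0\leq d(\O)\leq c(\O).
$$
In particular $\O$ is spherical if and only if $\dim\O=\ell(w)+\rk(1-w)$.\cvd
\end{theorem}

\subsection{Classes which meet the big cell}

Here $G$ is simply laced and $J=\emptyset$, so that $w=-\d$.

\begin{lemma}\label{simple}
$\Sigma$ is contained in the group $Q_1=(1-w)Q+\Z(\Sigma\cap\Delta)$.
\end{lemma}
\pf Suppose not, and let $\b\in\Sigma\setminus Q_1$ have minimal height $h$. Then $h>1$, so $\b=\gamma+\gamma'$ with $\gamma,\gamma'\in\Phi^+$ and $\gamma'\notin Q_1$. The positive roots which lie in $Q_1$ or have height at least $h$ form a closed set. This set contains $\Sigma$ but not $\gamma'$. Hence, for $au\in R$, the coefficient of $e_{\gamma'}$ vanishes on $\fr_{au}$, and in particular on $Y_\gamma(a,u)$.

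By Lemma \ref{equations} (c), this coefficient is $\pm u_\b$ plus the coefficient of $e_{\gamma'}$ in $Y_\gamma(a,u')$, where $u'=\prod_{\hgt\kappa<h}x_\kappa(u_\kappa)$. Both $a$ and $u'$ preserve the grading of $\g$ by $Q/Q_1$. So $Y_\gamma(a,u')$ is homogeneous of degree $-\gamma+Q_1\neq\gamma'+Q_1$. It follows that $u_\b=0$ on $R$, a contradiction.\cvd

\begin{lemma}\label{spread}
Suppose that $\d$ has order 2, and let $K=\Pi\setminus I$. Then $K$ is a $\d$-stable set of nodes not fixed by $\d$, and
$$
\Lambda=\Big\{\sum m_j\a_j\ \Big|\ m_i=m_{\d(i)}\text{ for all }i\in K\Big\}.
$$
If $i\in K$ is not adjacent to $\d(i)$, then every neighbour $j$ of $i$ with $\d(j)\neq j$ lies in $K$.
\end{lemma}
\pf The space $(1-w)E$ is the fixed space of $\d$. By Lemma \ref{simple}, it spans $\Lambda$ together with $\Sigma\cap\Delta$. This gives the first assertion. It also shows that $j\in K$ provided that neither $\a_j$ nor $\a_{\d(j)}$ lies in $\Sigma$. By symmetry it is enough to treat $\a_j$.

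Take $\gamma=\a_{\d(i)}$ and $\gamma'=\a_i+\a_j$. Then $\gamma'\notin\Lambda$, so for $au\in R$ the coefficient of $e_{\gamma'}$ in
$$
Y_\gamma(a,u)=(u-1)e_{-\gamma}+uae_{-\gamma}-a^{-1}e_{-\gamma}
$$
is zero. The vectors $a^{\pm1}e_{-\gamma}$ are non-zero multiples of $e_{\a_i}$. Hence the last two terms contribute a non-zero multiple of $u_{\a_j}$. The first term contributes a polynomial of weight $\a_i+\a_j+\a_{\d(i)}$. The node $\d(i)$ is not adjacent to $i$. Nor is it adjacent to $j$, for otherwise $i,j,\d(i),\d(j)$ would form a cycle. So each monomial is divisible by $u_{\a_{\d(i)}}$, which is zero because $\d(i)\in K$. Therefore $u_{\a_j}=0$.\cvd

\section{The classification}\label{classification}

By Theorem \ref{slice}, it remains to find $J$ and $r(\O)$. The set $J$ satisfies two conditions.
\begin{itemize}
\item[(J1)] Each connected component of $J$ is $\d$-stable, and $\d$ acts on it as its opposition involution.
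\item[(J2)] Let $j$ be an isolated node of $J$, and let $i$ be a neighbour of $j$ such that $\d(i)=i$ and $\a_i$, $\a_j$ have the same length. Then $i$ has another neighbour in $J$.
\end{itemize}
The first is Theorem \ref{slice} (a). If the second failed, then $s_{\a_j}s_{\a_i}$ would conjugate $w$ to $-\d w_{J'}$, where $J'=(J\setminus\{j\})\cup\{i\}$. This element has the same length as $w$, contrary to (F2). These are the conditions of \cite{CLT}, \S3 and \cite{Lu}, \S3. The lists of sets $J$ given below are read off from them; compare also \cite{Car3}, \S3. We leave aside the trivial case $J=\Pi$, in which $\O$ is a point.

\subsection{Classical groups}

Let $V$ be the natural module, of dimension $N$. For $x\in GL(V)$ we put
$$
\nu=\nu(x)=\min_{\mu\in k}\rk(x-\mu).
$$
We call $x$ {\it quadratic} if its minimal polynomial has degree at most 2; in that case $\nu\leq N/2$.

\begin{lemma}\label{blocks}
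Let $V=V_+\oplus V_0\oplus V_-$ with $\dim V_\pm=m\geq1$. Let $x=au\in GL(V)$, where $a$ stabilizes $V_0$ and exchanges $V_+$ with $V_-$, and $u$ stabilizes $V_+$ and $V_+\oplus V_0$. Then $\nu(x)\geq m$. If $\rk(x-\mu)=m$, then $x=x'\oplus\mu$ with respect to $V=(V_+\oplus V_-)\oplus V_0$.
\end{lemma}
\pf We may assume $\mu\neq0$. In block form
$$
x-\mu=\begin{pmatrix}-\mu&0&*\\0&*&*\\ *&*&*\end{pmatrix},
$$
so the first $m$ rows are independent. If they span the row space, then the middle block row and the middle block column vanish.\cvd

\subsubsection{Type $A_{N-1}$, inner classes}

We regard $\O$ as a class in $GL(V)$, since scalar factors play no role. By \cite{CLT}, Corollary 4.3,
$$
w=(1,N)(2,N-1)\cdots(m,N+1-m),\qquad m=\min(\nu,\lfloor N/2\rfloor).
$$
So $\ell(w)=m(2N-2m-1)$ and $\rk(1-w)=m$. A quadratic class has dimension $2\nu(N-\nu)$, and by Theorem \ref{dimension} it is spherical of rank $\nu$. Assume now that $\O$ is not quadratic. We show that $r(\O)=\min(2\nu-1,N-1)$. Let $v_1,\dots,v_N$ be the standard basis and $x\in R$.

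{\it Case 1: $N=2m$.} Here $J=\emptyset$ and $m\geq2$. By Lemma \ref{spread}, either $K=\emptyset$ and $r(\O)=N-1$, or $K$ consists of all nodes not fixed by $\d$. Suppose the latter. Then the weight spaces of $S^\circ$ in $V$ are the planes $V_i=\langle v_i,v_{N+1-i}\rangle$, and $x$ acts on $V_i$ by a non-scalar operator $x_i$. For $i\neq j$, the weight space $\Hom(V_i,V_j)$ of $\g$ meets $\fu$ in dimension 2. By Lemma \ref{equations} (a), the maps which intertwine $x_i$ and $x_j$ form a space of dimension 2. So all the $x_i$ have the same characteristic polynomial, and $x$ is quadratic, a contradiction.

{\it Case 2: $N=2m+1$ and $\nu>m$.} Again $J=\emptyset$. Suppose $K\neq\emptyset$. Then $m\in K$ by Lemma \ref{spread}. Hence $S$ contains the torus which acts by scalars on $kv_{m+1}$ and on the span $V'$ of the other basis vectors, and $x=x'\oplus\mu$. Lemma \ref{equations} (a), applied to $\Hom(kv_{m+1},V')$, gives $\rk(x'-\mu)=m$. This contradicts $\nu>m$. So $r(\O)=N-1$.

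{\it Case 3: $2\nu<N$.} Here $m=\nu$. By Lemma \ref{blocks}, each $x\in R$ has the form $x'\oplus\mu$, with $x'$ in the big cell of $GL_{2\nu}$. The scalar $\mu$ and the class $\O'$ of $x'$ are determined by $\O$. Hence $R=R'\oplus\mu$, where $R'$ is the slice of $\O'$, and the two classes have the same $\Lambda$. As $\mu$ is an eigenvalue of $x'$ and $x$ is not quadratic, $x'$ is not quadratic. By Case 1, $r(\O)=2\nu-1$.

\subsubsection{Type $A_{N-1}$, outer classes}\label{outerA}

Let $N\geq3$. The outer automorphisms of $PGL(V)$ correspond to the non-degenerate bilinear forms on $V$ up to scalars, and conjugacy corresponds to congruence. Here $\d=1$. By (J1) and (J2), either $J=\emptyset$, or $N$ is even and $J=\{1,3,\dots,N-1\}$.

In the first case $r(\O)=N-1$ and $\dim\O=\dim B+c(\O)$. The second case occurs for at most one class, which is spherical of rank $N/2-1$, by Proposition \ref{upper} and (\ref{odd}). It is the class of the alternating forms, because that class has dimension $\binom N2-1<\dim B$.

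\subsubsection{Types $B_n$, $C_n$ and $D_n$}\label{BCD}

We take for $\tG$ one of $SO_{2n+1}$, $Sp_{2n}$ ($n\geq2$) or $O_{2n}$ ($n\geq3$), with bilinear form $(\ ,\ )$. In type $B_n$ we assume $p\neq2$. This is no loss, because for $p=2$ the bijective isogeny $SO_{2n+1}\to Sp_{2n}$ preserves the complexity and the rank of classes. In type $D_4$ the three outer cosets of order 2 are conjugate in the automorphism group of the adjoint group, so $O_8$ accounts for all of them. Triality is treated with the exceptional groups.

Let $v_{\pm i}\in V$ have weight $\pm\e_i$. We call $x\in\tG$ {\it alternating} if $(v,xv)=0$ for every singular vector $v$; in the symplectic case all vectors count as singular. An alternating element is quadratic. Indeed, polarization gives $x=x^{-1}$ in the symplectic case. In the orthogonal case $(v,xv)$ is a multiple of the quadratic form, so that $x+x^{-1}$ is a scalar.

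By (J1), a component of $J$ is a single node or a terminal subdiagram $\{m+1,\dots,n\}$. By (J2), the isolated nodes along the chain propagate in steps of two in both directions. This leaves two possibilities for $w$:
\begin{itemize}
\item[(I)] $w\e_i=-\e_i$ for $i\leq m$ and $w\e_i=\e_i$ for $i>m$, where $1\leq m\leq n$;
\item[(II)] $w=s_{\e_1+\e_2}s_{\e_3+\e_4}\cdots s_{\e_{m-1}+\e_m}$, where $m$ is even and $2\leq m\leq n$.
\end{itemize}
In (II), for $m=n$ in type $D_n$, the image of $w$ under the graph automorphism also occurs; it is dealt with by conjugating in $O_{2n}$.

For $x\in BwB$ we have $(v_1,xv_1)\neq0$ if and only if $w\e_1=-\e_1$. Since $G$ is transitive on singular lines, (II) holds exactly when $\O$ is alternating. In both cases Lemma \ref{blocks} applies, with $V_\pm=\langle v_{\pm1},\dots,v_{\pm m}\rangle$, and so $\nu\geq m$.

Let $S_1$ be the torus which acts by $t^{\pm1}$ on $v_{\pm n}$ and trivially on $V_1=\langle v_n,v_{-n}\rangle^\perp$. Its weight space of weight 1 in $\g$ is isomorphic to $V_1\otimes kv_n$. If $m<n$, this space meets $\fu_P$ in the span of the $e_{\e_i+\e_n}$ with $i\leq m$. By Lemma \ref{equations} (a),
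\begin{equation}\label{rankm}
\text{if $m<n$, $S_1\leq S$, $x\in R$ and $xv_n=\mu v_n$, then }\rk\big((x-\mu^{-1})|V_1\big)=m.
\end{equation}
Suppose that $m<n$, and that $m\leq n-2$ in type $D_n$. Then $L'$ contains $SO(V_0)$ or $Sp(V_0)$, which is irreducible on $V_0$ and contains $S_1$. So $x$ acts as $\pm1$ on $V_0$, and (\ref{rankm}) gives $\nu=m$.

{\it The alternating classes.} In case (II) every node outside $J$ is adjacent to $J$, except for one node when $m=n$ in type $D_n$. So $c(\O)\leq1$ by Proposition \ref{upper} (b), and $c(\O)=0$ except possibly in that case. There $\d=1$ and $\O\subseteq G$, and $\ell(w)+\rk(1-w)$ is even. So $c(\O)$ is even by (F3), and it is again zero. Hence $\O$ is spherical of rank $m/2$. Either $\nu=m$, or $n-1\leq m\leq\nu\leq n$; thus $m/2=\lfloor\nu/2\rfloor$.

{\it The other classes.} In case (I) the fixed space of $w$ is $\R\Delta_J$, unless $m=n-1$ in type $D_n$. Apart from this exception, therefore, $r(\O)=m=\min(\nu,n)$.

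In the exceptional case the fixed space is $\R\e_n$. So $r(\O)=n-1$ if $S_1\leq S$, and $r(\O)=n$ otherwise. If $\nu=n-1$, then $S_1\leq S$ by Lemma \ref{blocks}. Conversely suppose $S_1\leq S$, so that $xv_{\pm n}=\mu^{\pm1}v_{\pm n}$ for $x\in R$. If $\mu^2\neq1$, then (\ref{rankm}) shows that $x$ has eigenspaces of dimension $n$ for $\mu^{-1}$ and hence for $\mu$. Then $x$ is alternating, which is excluded. So $\mu=\pm1$, and $\nu=n-1$ by (\ref{rankm}). Again $r(\O)=\min(\nu,n)$.

Finally, $\ell(w)=m(2n-m)$ in types $B_n$, $C_n$, and $\ell(w)=m(2n-m-1)$ in type $D_n$. So, with $r=r(\O)$, the sum $\ell(w)+r$ is $r(N-r)$ in the orthogonal case and $r(N-r+1)$ in the symplectic case.

The results for the classical groups are collected in Table 1.

\begin{center}
$$
\begin{array}{|c|l||c|c|}
\hline
\text{group}&\O&r=r(\O)&c(\O)\\
\hline\hline
SL_N&\text{quadratic}&\nu&0\\
&\text{not quadratic, }2\nu\leq N&2\nu-1&\dim\O-2\nu(N-\nu)-\nu+1\\
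&2\nu>N&N-1&\dim\O-\dim B\\
\hline
SL_N\text{, outer}&\text{alternating form}&N/2-1&0\\
&\text{any other form}&N-1&\dim\O-\dim B\\
\hline
Sp_N&\text{alternating}&\lfloor\nu/2\rfloor&0\\
&\text{not alternating}&\min(\nu,n)&\dim\O-r(N-r+1)\\
\hline
O_N&\text{alternating}&\lfloor\nu/2\rfloor&0\\
&\text{not alternating}&\min(\nu,n)&\dim\O-r(N-r)\\
\hline
\end{array}
$$
Table 1: Complexity and rank in the classical groups.
\end{center}

\subsection{Exceptional groups}

We write ${}^2E_6$ for the outer coset in type $E_6$, and ${}^3D_4$ for a coset of triality automorphisms. Then $\d$ has order 2 for the inner classes of $E_6$, order 3 for ${}^3D_4$, and it is trivial in the other cases.

Suppose first that $J=\emptyset$. Except for the inner classes of $E_6$, (\ref{odd}) gives $r(\O)=n$, and so $\dim\O=\dim B+c(\O)$. For the inner classes of $E_6$, Lemma \ref{spread} leaves two possibilities. If $K=\emptyset$, then $r(\O)=6$ and $d=2$, so that $\dim\O=\dim B+c(\O)\geq44$ by Proposition \ref{lower}. Otherwise $K=\{1,3,5,6\}$, $I=\{2,4\}$ and $d=0$.

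Table 2 contains this last case, together with all the non-empty proper subsets $J$ which satisfy (J1) and (J2). Its third column is the set of nodes which may belong to $I$.

\begin{center}
$$
\begin{array}{|c|c|c|c||c|c|}
\hline
\text{type}&J&I\subseteq&\ell(w)+\rk(1-w)&\dim\O&r(\O)\\
\hline\hline
G_2&\{1\},\ \{2\}&\emptyset&6&6&1\\
\hline
F_4&\{1,2,3\},\ \{2,3,4\}&\emptyset&16&16&1\\
&\{2,3\}&\emptyset&22&22&2\\
\hline
E_6&\{1,3,4,5,6\}&\emptyset&22&22&1\\
&\{3,4,5\}&\emptyset&32&32&2\\
&\emptyset\ \ (d=0)&\{2,4\}&40&40,\ 42&4\\
\hline
E_7&\{2,\dots,7\}&\emptyset&34&34&1\\
&\{2,3,4,5,7\}&\emptyset&52&52&2\\
&\{2,3,4,5\}&\{7\}&54&54&3\\
&\{2,5,7\}&\{1,3\}&64&64,\ 66&4\\
\hline
E_8&\{1,\dots,7\}&\emptyset&58&58&1\\
&\{2,\dots,7\}&\emptyset&92&92&2\\
&\{2,3,4,5\}&\{7,8\}&112&112,\ 114&4\\
\hline
{}^2E_6&\{2,3,4,5\}&\emptyset&26&26&2\\
\hline
{}^3D_4&\{2\}&\emptyset&14&14&3\\
\hline
\end{array}
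$$
Table 2: Classes of rank less than $n$ in the exceptional types.
\end{center}

The last two columns are obtained as follows. By Proposition \ref{upper} (b), $c(\O)\leq0$, $1$ or $3$ according as the third column has 0, 1 or 2 nodes. In type $G_2$ we use instead Proposition \ref{upper} (a), which gives $c(\O)\leq|\Theta|\leq1$. In each row $d=0$: this follows from (\ref{odd}), except in the first two rows of $E_6$, where it follows from $d\leq c(\O)=0$. So $\dim\O$ exceeds the fourth column by $c(\O)$, and (F3) excludes the odd values.

Every dimension in Table 2 is smaller than $\dim B$, except for the value 42 in $E_6$. The inner classes of $E_6$ outside the table have dimension at least 44. Hence $\dim\O$ determines $r(\O)$ and $c(\O)$ in each type. This completes the proof of our main result.

\begin{theorem}\label{main}
Let $G$ be a simple algebraic group of rank $n$ in any characteristic, and let $\O$ be the class of a non-trivial automorphism of $G$.
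\begin{itemize}
\item[(a)] If $G$ is classical and $\O$ is not of type ${}^3D_4$, then $r(\O)$ and $c(\O)$ are given by Table 1. For $p=2$, type $B_n$ is to be replaced by type $C_n$.
\item[(b)] If $G$ is exceptional or $\O$ is of type ${}^3D_4$, then
$$
c(\O)=\max\{0,\ \dim\O-\dim B\},
$$
except that the inner classes of dimension $42$, $66$, $114$ in $E_6$, $E_7$, $E_8$ respectively have complexity 2. The rank is given by Table 2 when the type and the dimension of $\O$ occur there, and it is $n$ otherwise.\cvd
\end{itemize}
\end{theorem}

The three exceptions occur for every $p$, since they include the unipotent classes of type $A_2$ (see \cite{Cos1}, \S3.2).

\section{Spherical outer automorphisms}\label{outersection}

We now make the list of spherical outer classes explicit. In this section $G$ is simply laced of rank at least 2, and adjoint unless stated otherwise. Let $\iota$ be the Chevalley involution, which inverts $T$ and sends $x_\a(t)$ to $x_{-\a}(-t)$. Its class has $w=-1$, and it is spherical by Corollary \ref{involution}.

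\begin{proposition}\label{two}
Besides the class of $\iota$, there is at most one spherical class with $w=-1$ in $\Aut G$, and there is none if $p=2$.
\end{proposition}
\pf Let $\O$ be spherical with $w=-1$. Then $\dim R=n$ and every $T$-orbit in $R$ has dimension $n$, so $R$ is one $T$-orbit. The coset $\iota T$ is also one $T$-orbit, so $R$ contains an element $x=\iota u$.

Let $i,j$ be adjacent nodes, and put $P_1=P_{\{i,j\}}$, $L_1=L_{\{i,j\}}$. The open subset $P_1\iota P_1$ of $G\iota$ is the product $(R_uP_1)(\iota L_1)(R_uP_1)$. Projection on the middle factor gives a $P_1$-equivariant map from this set to the automorphism group of $L_1/Z(L_1)\cong PGL_3$. It sends $x$ to $\iota\bar u$. Here $\iota$ acts as inverse transpose, and $\bar u$ is a unitriangular matrix with superdiagonal entries $u_{\a_i}$, $u_{\a_j}$.

Since $\O\cap P_1\iota P_1$ has a dense $B$-orbit, its image has dimension at most 5. So the centralizer of $\iota\bar u$ in $PGL_3$ has dimension at least 3, and $(\iota\bar u)^2={}^t\bar u^{-1}\bar u$ is not regular. This means that
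$$
\rk(\bar u-\mu\,{}^t\bar u)\leq1\quad\text{for some }\mu\in k^*.
$$
If $\mu=1$, this matrix is alternating and hence zero, so $\bar u=1$. Suppose $\mu\neq1$. By transposition the same inequality holds for $\mu^{-1}$. A matrix of size 3 has at most one eigenspace of dimension greater than 1, so $\mu=-1$ and $p\neq2$. The principal minors of $\bar u+{}^t\bar u$ then give $u_{\a_i}^2=u_{\a_j}^2=4$.

As the Dynkin diagram is connected, there are two cases. In the first, $u_\a=0$ for all $\a\in\Delta$. Then $\Sigma\subseteq2Q$ by Lemma \ref{simple}, so $\Sigma=\emptyset$ and $x=\iota$.

In the second, $p\neq2$ and $u_\a=\pm2$ for all $\a\in\Delta$. After conjugating by an element of $T$ of square 1, we may assume that $u_\a=2$ for all $\a\in\Delta$. We show that this determines $u$. We have $\iota^{-1}Ru^{-1}=\{t^{-1}ut^{-1}u^{-1}\mid t\in T\}$, and since $p\neq2$,
$$
\fr_x=\{h+uh\mid h\in\ft\}.
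$$
Let $\b=\gamma+\gamma'$ be a root, with $\gamma,\gamma'\in\Phi^+$. By Lemma \ref{equations} (b), $Y_\gamma(\iota,u)=h+uh$ for some $h\in\ft$. The vector $2h$ is the $\ft$-component of $ue_{-\gamma}$, so it involves only the $u_\kappa$ with $\hgt\kappa\leq\hgt\gamma$. The coefficient of $e_{\gamma'}$ in $uh$ involves only $h$ and the $u_\kappa$ with $\hgt\kappa\leq\hgt\gamma'$. By Lemma \ref{equations} (c), $u_\b$ is determined by the coordinates of smaller height, and we conclude by induction.\cvd

\subsection{Type $A_{N-1}$, $N\geq3$}

By \S\ref{outerA}, an outer class either consists of alternating forms, which give involutions, or has $w=-1$. Let $p\neq2$, and consider the non-degenerate forms whose symmetric part has rank one. An example is the unitriangular Gram matrix with all entries above the diagonal equal to 2. Modulo scalars these forms make up a variety of dimension $\binom N2+N-1=\dim B$. So each class of such forms has dimension at most $\dim B$, and it is spherical by Table 1. These forms are neither symmetric nor alternating, so they do not give involutions. By Proposition \ref{two} they form one class, and there are no further spherical classes.

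\subsection{Type $D_n$, cosets of order 2}

We work in $O_{2n}\setminus SO_{2n}$, $n\geq3$. Case (II) of \S\ref{BCD} gives only inner classes, so we are in case (I), with $m$ odd.

For $p\neq2$ and $1\leq l\leq(n-1)/2$, let
$$
z_{n,l}=(-1)\oplus y\in O_1\times SO_{2n-1},
$$
where $y$ is unipotent of Jordan type $2^{2l}\oplus1^{2n-1-4l}$. The class of $y$ in $SO_{2n-1}$ has dimension $4l(n-l-1)$. So the class of $z_{n,l}$ has dimension
$$
2n-1+4l(n-l-1)=(2l+1)(2n-2l-1).
$$
Since $\nu(z_{n,l})=2l+1\leq n$, Table 1 shows that this class is spherical of rank $2l+1$. For $n=2l+1$ it has $w=-1$.

Conversely let $\O$ be spherical, and let $x\in R$. Then $d=0$, so $r(\O)=m=\dim R$. If $m<n$, then $\nu=m$ by Table 1. By Lemma \ref{blocks}, $x=x'\oplus\mu$ with $x'\in O_{2m}$, $\mu=\pm1$ and $\rk(x'-\mu)=m$. If $m=n$, we put $x'=x$. In both cases the class of $x'$ in $O_{2m}$ has $w=-1$, and its slice embeds in $R$. So this class is spherical.

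If $m=1$, then $x'^2=1$. If $m=2l+1\geq3$, we apply Proposition \ref{two} in type $D_m$. The involution $v_i\leftrightarrow v_{-i}$ of $O_{2m}$ induces a conjugate of $\iota$. Hence either $x'^2=1$, or $p\neq2$ and $x'$ is conjugate to $\pm z_{m,l}$. In the first case $x^2=1$. In the second case, when $m<n$, the sign must be $\mu$, because $\rk(z_{m,l}+1)=2m-1>m$. So $x$ is conjugate to $\pm z_{n,l}$.

\subsection{Type $E_6$}

Let $\tau$ be the graph automorphism. Its fixed point subgroup has type $F_4$, so its class has dimension 26. By Table 2 and Proposition \ref{upper} (c), every other outer class has $w=-1$.

Let $p\neq2$, and let $\b$ be the highest root. The element $\tau x_\b(1)$ is not an involution, and its Jordan decomposition shows that its centralizer is $C_{F_4}(x_\b(1))$, of dimension 36. So its class has dimension $42=\dim B$, and it is spherical by Theorem \ref{main}. By Proposition \ref{two} there are no further spherical classes.

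\subsection{Type $D_4$, triality}

Let $\tau$ be a graph automorphism of order 3, with fixed point subgroup $G_2$. By Theorem \ref{main}, a class in $G\tau$ is spherical if and only if it has dimension 14 or 16. By Proposition \ref{upper} (c), the class of $\tau$ is the only one of dimension 14. We show that the dimension 16 does not occur; for semisimple classes in characteristic zero this is noted in \cite{Lu}. Suppose that $\s\in G\tau$ has $\dim G^\s=12$. Let $s$ be the semisimple part of $\s$ and $H=(G^s)^\circ$. Then $\s$ normalizes $H$, and $(G^\s)^\circ\leq H$.

If $p\neq3$, then $s\in G\tau$, and $H$ is reductive of rank 2 (\cite{St2}, \S\S7, 8). As $\dim H\geq12$, the group $H$ has type $G_2$. But the fixed point subgroup of an automorphism of $G_2$ has dimension 14 or at most 8.

If $p=3$, then $s\in G$. Suppose $s\neq1$. Then $H$ has type $A_3T_1$ or $A_1^4$. The three classes of subgroups $A_3T_1$ are permuted cyclically by $\tau$, so $\s$ normalizes none of these subgroups. If $H$ has type $A_1^4$, then $\s$ centralizes $H$, hence a maximal torus, which is impossible for an outer automorphism. So $\s$ is unipotent. However, for $p=3$ there are five unipotent classes in $G\tau$, and their centralizers have dimension 14, 8, 6, 4 and 2 (see \cite{LLS}). This is the final contradiction.

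\medskip
With Corollary \ref{involution}, the four cases give

\begin{theorem}\label{outer}
Let $\s$ be an outer automorphism of a simple algebraic group $G$, in any characteristic $p$. Then $G^\s$ is a spherical subgroup of $G$ if and only if, up to conjugacy in the automorphism group of the adjoint group, one of the following holds:
\begin{itemize}
\item[(a)] $\s$ is an involution;
\item[(b)] $G$ has type $D_4$ and $\s$ is a graph automorphism of order 3, with fixed point subgroup of type $G_2$;
\item[(c)] $p\neq2$ and $\s$ appears in Table 3.
\end{itemize}
In particular, only {\rm(a)} and {\rm(b)} occur in characteristic 2.\cvd
\end{theorem}

\begin{center}
$$
\begin{array}{|c|c||c|c|}
\hline
G&\s&\dim\O&r(\O)\\
\hline\hline
A_{N-1},\ N\geq3&\text{form with symmetric part of rank 1}&(N-1)(N+2)/2&N-1\\
\hline
D_n,\ n\geq4&z_{n,l},\ \ 1\leq l\leq(n-1)/2&(2l+1)(2n-2l-1)&2l+1\\
\hline
E_6&\tau x_\b(1),\ \ \b\text{ the highest root}&42&6\\
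\hline
\end{array}
$$
Table 3: The remaining spherical outer classes, $p\neq2$.
\end{center}

\end{document}
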